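\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\title{Structured Symmetry via Random Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    What can a small circuit find out about a Boolean function from a few random labeled examples? Dwork and Tankala proved that any property tested by such a circuit is essentially determined by the function's averages over an efficiently computable partition of the domain. Their proof combines the complexity-theoretic regularity lemma with a self-referential strengthening of it, the supersimulator lemma.

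    We give a one-page proof that uses a hybrid argument and one variance calculation, with no regularity lemma, simulator, or iteration. To obtain the partition, fix all inputs of the tester except one sample point at random, repeat this $2^{O(m)}$ times, where $m$ is the number of samples, and group the points of the domain by the answers they receive. The circuit that computes the partition is therefore a row of copies of the tester, and has no greater depth.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In sample-based property testing \cite{GGR98}, an algorithm sees the values of an unknown function $f : \{0,1\}^n \to \{0,1\}$ at $m$ independent uniform points. It must accept if $f$ has a given property $\cP$, and reject if $f$ lies outside the set $\cP_\eps$ of functions that are $\eps$-close to $\cP$. Dwork and Tankala \cite{DT26} characterized the properties for which a small circuit can do this with few samples. In this work, we give a short and elementary proof of their characterization.

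\subsection{Background}

A property is \emph{$k$-part symmetric} if the domain can be split into $k$ parts so that membership depends only on how many ones the function has in each part. Blais and Yoshida showed that this kind of symmetry accounts for all constant-sample testing.

\begin{theorem}[\cite{BY19}, in the form stated in \cite{DT26}]
\label{thm:by}
    Whenever $m$ samples suffice to test $\cP$ with proximity $\eps$, some $2^{2^{O(m)}}$-part symmetric property $\cQ$ satisfies $\cP \subseteq \cQ \subseteq \cP_\eps$.
\end{theorem}

This theorem says nothing about the cost of deciding which part contains a given point. The size of a circuit for that task is called the \emph{partition complexity}. The main theorem of Dwork and Tankala \cite[Theorem~1.2]{DT26} is that a tester of size $s$ yields partition complexity $2^{O(m)}s$, with the same bound on the number of parts.

\subsection{Results Overview}

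We prove their theorem in the following explicit form. Since $N = 2^{O(m)}$, it gives $2^{2^{O(m)}}$ parts and partition complexity $2^{O(m)}s$, and it contains Theorem~\ref{thm:by}.

\begin{restatable}{theorem}{mainhard}
\label{thm:main}
    Suppose that an $m$-sample circuit $T$ of size $s$ tests $\cP$ with proximity $\eps$, and let $N = 100\,m^4 4^m$. Then there is a $2^N$-part symmetric property $\cQ$ of partition complexity at most $Ns$ such that $\cP \subseteq \cQ \subseteq \cP_\eps$. The partition is computed by $N$ parallel copies of $T$, each with some of its inputs fixed.
\end{restatable}

The last sentence is an addition to the result of \cite{DT26}. It shows, for instance, that a constant-depth tester has a partition computable in the same depth. In both proofs, the logarithm of the number of parts is $4^m$ times a polynomial in $m$ (of degree one in theirs and four in ours).

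The converse \cite[Theorem~1.3]{DT26} already has a short proof. We include it so that the whole characterization is proved here.

\begin{restatable}{theorem}{maineasy}
\label{thm:converse}
    If $\cQ$ is $k$-part symmetric with partition complexity at most $s$, then some circuit of size $(k/\eps)^{O(1)}s + (k/\eps)^{O(k)}$ tests $\cQ$ with proximity $\eps$ from $O(k/\eps^2)$ samples.
\end{restatable}

Our argument also gives the extension to dense distributions that is sketched in \cite{DT26}. We state and prove it in Section~\ref{sec:dense}.

\subsection{Technical Overview}

The proof in \cite{DT26} replaces the tester by a structured simulator and reads the partition off that simulator. To compare the two testers, it also replaces the tested function by a simulator, which must fool restrictions of both. Each simulator thus depends on the other. The supersimulator lemma resolves this circularity, and an induction over its iterations bounds the size of the resulting circuit.

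We keep the original tester throughout, and compare its behavior on two functions $f$ and $g$ directly.

\paragraph{Step 1: Restricting the Tester}
If $T$ tells $f$ from $g$, then a hybrid argument shows that $h = f - g$ correlates with restrictions of $T$ to a single sample point. The relevant restrictions depend on $f$ and $g$, but only through the $m$ label bits. At the cost of a factor $2^m$, we may take those bits to be uniform. So $\E_R \ip{h}{R}^2 \ge 2^{-O(m)}$ for a random restriction $R$ whose distribution does not depend on $f$ or $g$.

\paragraph{Step 2: Sampling the Restrictions}
We want a few restrictions that detect every such $h$ at once. There are far too many functions $h$ for a union bound. However, $\E_R \ip{h}{R}^2$ is a quadratic form in $h$ with the fixed matrix $\E_R[R(u)R(v)]$. A sample of $N$ restrictions estimates the entries of this matrix with average error $O(1/\sqrt{N})$, and this controls the form for all bounded $h$ simultaneously. The sampled restrictions generate the partition.

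\subsection{Related Work}

\paragraph{Property Testing}
The closest work is \cite{DT26}, and we know of no other proof of its main theorem. We take from it the restrictions of the tester and the hybrid argument \cite[Definition~3.1 and Lemma~3.2]{DT26}; a similar hybrid argument appears in \cite{MPV25}. Where \cite{DT26} bounds the hybrid by the worst restriction, we keep an average. This change is what lets sampling replace both the regularity lemma of \cite{TTV09} and supersimulators, which originate in \cite{DKRRY21}. Our definition of $\cQ$ from the partition and our tester for the converse follow Blais and Yoshida \cite{BY19}, who obtained their partition from a weak regularity lemma for hypergraphs. Carenini and Seth \cite{CS26} recently adapted restrictions of the tester to distance estimation in dense graphs, again in combination with a boosting argument.

\paragraph{Sampling and Regularity}
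The calculation in Step~2 is standard. It is the approximation of $AA^{\top}$ from a few random columns of $A$, familiar from randomized linear algebra \cite{FKV04, DKM06}, and it can also be seen as an instance of Maurey's empirical method \cite{Pis81}. Partitioning a graph by the neighborhoods of random vertices is likewise a known route to regularity \cite{Ish09, Tao09}, as \cite{DT26} recalls in its discussion of graphs. Our contribution is to apply this idea to the restrictions of a tester, where it makes the partition efficient with no further work.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:restrict} through~\ref{sec:partition} prove Theorems~\ref{thm:main} and~\ref{thm:converse}, and Section~\ref{sec:dense} treats dense distributions. None of the proofs relies on a cited result.

\section{Preliminaries}
\label{sec:prelim}

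Let $\cX = \{0,1\}^n$ and $[m] = \{1, \ldots, m\}$. Variables ranging over finite sets are uniform and independent unless we say otherwise. For real-valued functions $a, b$ on $\cX$, write $\ip{a}{b} = \E_{u \in \cX}[a(u)b(u)]$. The size of a circuit is its number of gates. Fixing some inputs of a circuit to constants increases neither its size nor its depth.

\paragraph{Property Testing}
A \emph{property} $\cP$ is a set of functions $\cX \to \{0,1\}$, and $\cP_\eps$ is the set of Boolean functions that differ from some member of $\cP$ on at most an $\eps$ fraction of $\cX$. An \emph{$m$-sample tester}, where $m \ge 1$, is a circuit $T(x, y, r) \in \{0,1\}$ whose inputs are points $x \in \cX^m$, labels $y \in \{0,1\}^m$, and a seed $r \in \{0,1\}^\ell$. Its \emph{acceptance probability} on $f$ is
\[
    p(f) = \E_{x, r}\, T\bigl(x, (f(x_1), \ldots, f(x_m)), r\bigr).
\]
It \emph{tests $\cP$ with proximity $\eps$} if $p(f) \ge 2/3$ for all $f \in \cP$ and $p(f) \le 1/3$ for all $f \notin \cP_\eps$.

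\paragraph{Structured Symmetry}
Given a partition of $\cX$ into $k$ parts, write $f \sim g$ if $f$ and $g$ have the same number of ones in every part. Equivalently, $g$ is obtained from $f$ by permuting the points within each part. A property is \emph{$k$-part symmetric} if it is closed under $\sim$ for some such partition. It has \emph{partition complexity} at most $s$ if, in addition, a circuit of size at most $s$ maps each point to the index of its part. We call this circuit the \emph{classifier}. As in the construction of \cite{DT26}, indices are bit strings and parts may be empty.

\section{Sampling a Symmetric Partition}
\label{sec:main}

In this section, we prove one lemma for each step of the overview and then combine them.

\subsection{Restricting the Tester}
\label{sec:restrict}

We first bound the advantage of a tester in terms of its one-point restrictions.

\begin{definition}[Random Restriction]
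\label{def:restriction}
    For $i \in [m]$, $x \in \cX^m$, $y \in \{0,1\}^m$, and $r \in \{0,1\}^\ell$, define $R_{i,x,y,r} : \cX \to \{0,1\}$ by
    \[
        R_{i,x,y,r}(u) = T\bigl((x_1, \ldots, x_{i-1}, u, x_{i+1}, \ldots, x_m), y, r\bigr).
    \]
    A \emph{random restriction} $R$ of $T$ is obtained by choosing $i, x, y, r$ uniformly.
\end{definition}

\begin{lemma}[Averaged Hybrid]
\label{lem:hybrid}
    Let $R$ be a random restriction of an $m$-sample tester. For all $f, g : \cX \to \{0,1\}$,
    \[
        \bigl(p(f) - p(g)\bigr)^2 \le 2m^2\, 2^m \E_R \ip{f-g}{R}^2.
    \]
\end{lemma}

\begin{proof}
    Put $h = f - g$. Let $p_i$ be the acceptance probability when $f$ labels the first $i$ points and $g$ labels the rest, so that $p_0 = p(g)$ and $p_m = p(f)$. Given $i, x, r$ and a bit $b$, let $R^b$ be the restriction $R_{i,x,y,r}$ with
    \[
        y = \bigl(f(x_1), \ldots, f(x_{i-1}),\, b,\, g(x_{i+1}), \ldots, g(x_m)\bigr).
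    \]
    Neither $R^0$ nor $R^1$ depends on $x_i$. If the $i$th sample is a point $u$ with label $b$, and the other samples are labeled as displayed, then the tester outputs $R^0(u) + b\,(R^1(u) - R^0(u))$. Taking $b = f(u)$ and $b = g(u)$, subtracting, and averaging gives
    \[
        p_i - p_{i-1} = \E_{x,r}\bigl[\ip{h}{R^1} - \ip{h}{R^0}\bigr].
    \]
    Now sum over $i$, square, and apply the Cauchy--Schwarz inequality:
    \[
        \bigl(p(f) - p(g)\bigr)^2
        \le 2m^2 \E_{i,x,r}\bigl[\ip{h}{R^0}^2 + \ip{h}{R^1}^2\bigr]
        \le 2m^2 \E_{i,x,r} \sum_{y \in \{0,1\}^m} \ip{h}{R_{i,x,y,r}}^2.
    \]
    The second inequality holds because $R^0$ and $R^1$ come from two different values of $y$. The right side equals $2m^2\, 2^m \E_R \ip{h}{R}^2$.
\end{proof}

\subsection{Sampling the Restrictions}
\label{sec:sample}

Next, we show that a bounded function orthogonal to a few suitable restrictions is nearly orthogonal to a typical one. The statement has nothing to do with testers or circuits.

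\begin{lemma}[Sampling]
\label{lem:sample}
    Let $R$ be a random function from $\cX$ to $\{0,1\}$, and let $N \ge 1$. There are $R_1, \ldots, R_N$ in the support of $R$ such that every $h : \cX \to [-1,1]$ with $\ip{h}{R_1} = \cdots = \ip{h}{R_N} = 0$ satisfies
    \[
        \E_R \ip{h}{R}^2 \le \frac{1}{2\sqrt{N}}.
    \]
\end{lemma}

\begin{proof}
    Draw independent copies $R_1, \ldots, R_N$ of $R$, and set
    \[
        \Delta(u,v) = \E_R\bigl[R(u)R(v)\bigr] - \frac{1}{N}\sum_{j=1}^N R_j(u)R_j(v).
    \]
    For each pair $u, v \in \cX$, this is the error in estimating the bias of a coin from $N$ tosses. It has mean zero and variance at most $1/(4N)$, so its expected absolute value is at most $1/(2\sqrt{N})$. We may therefore fix a draw for which $\E_{u,v}\abs{\Delta(u,v)} \le 1/(2\sqrt{N})$. For any $h$ as in the statement,
    \[
        \E_R \ip{h}{R}^2
        = \E_R \ip{h}{R}^2 - \frac{1}{N}\sum_{j=1}^N \ip{h}{R_j}^2
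        = \E_{u,v}\bigl[h(u)h(v)\Delta(u,v)\bigr]
        \le \frac{1}{2\sqrt{N}}. \qedhere
    \]
\end{proof}

\subsection{Assembling the Classifier}
\label{sec:partition}

The main theorem follows by using the sampled restrictions as the output bits of the classifier.

\mainhard*

\begin{proof}
    Apply Lemma~\ref{lem:sample} to a random restriction of $T$, and partition $\cX$ into $2^N$ parts according to the value of
    \[
        u \mapsto \bigl(R_1(u), \ldots, R_N(u)\bigr).
    \]
    This map is computed by $N$ parallel copies of $T$ with some inputs fixed, so it has size at most $Ns$. Let $\cQ = \{f \mid f \sim g \text{ for some } g \in \cP\}$. Then $\cQ$ is $2^N$-part symmetric and contains $\cP$.

    It remains to show that $\cQ \subseteq \cP_\eps$. Suppose that $f \sim g$ with $g \in \cP$. Each $R_j$ is the indicator of a union of parts, so $\ip{f-g}{R_j} = 0$. By Lemmas~\ref{lem:hybrid} and~\ref{lem:sample},
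    \[
        \bigl(p(f) - p(g)\bigr)^2 \le \frac{2m^2\, 2^m}{2\sqrt{N}} = \frac{1}{10} < \frac{1}{9}.
    \]
    Since $p(g) \ge 2/3$, we get $p(f) > 1/3$, and hence $f \in \cP_\eps$.
\end{proof}

The classifier can also be found by sampling, with no knowledge of $\cP$. Indeed, if we draw $\lceil N/\beta^2 \rceil$ restrictions instead of $N$, then Markov's inequality shows that $\E_{u,v}\abs{\Delta(u,v)} \le 1/(2\sqrt{N})$ with probability at least $1 - \beta$.

For the converse, we follow the argument of \cite{BY19, DT26}.

\maineasy*

\begin{proof}
    We may assume that $\eps \le 1/2$. Let $a_j(f)$ be the probability that a uniform point lies in the $j$th part and has label $1$ under $f$. Let $\hat{a}_j$ be the frequency of this event among $M = \lceil 36k/\eps^2 \rceil$ samples. The tester accepts if and only if $\norm{\hat{a} - a(g)}_1 \le \eps/2$ for some $g \in \cQ$.

    The variance of $\hat{a}_j$ is at most $a_j(f)/M$, and $\sum_j a_j(f) \le 1$. Hence
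    \[
        \E \norm{\hat{a} - a(f)}_1 \le \sum_{j=1}^k \sqrt{a_j(f)/M} \le \sqrt{k/M} \le \eps/6,
    \]
    so $\norm{\hat{a} - a(f)}_1 \le \eps/2$ with probability at least $2/3$. Suppose that this happens. If $f \in \cQ$, then the tester accepts. Conversely, if it accepts, then $\norm{a(f) - a(g)}_1 \le \eps$ for some $g \in \cQ$. Permute the values of $g$ within each part so that, in that part, its set of ones contains or is contained in that of $f$. The resulting function belongs to $\cQ$ and differs from $f$ on exactly a $\norm{a(f) - a(g)}_1$ fraction of $\cX$. Thus $f \in \cQ_\eps$.

    The circuit consists of $M$ copies of the classifier, $(kM)^{O(1)}$ gates to compute the counts $M\hat{a}_j$, and a lookup table on the $k\lceil \log_2(M+1) \rceil$ bits of those counts. The table has size $(k/\eps)^{O(k)}$.
\end{proof}

\subsection{Extending to Dense Distributions}
\label{sec:dense}

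A distribution $\cD$ on $\cX$ is \emph{$\mu$-dense} if its density $2^n\cD(u)$ is at most $1/\mu$ everywhere. In this setting, a tester $T(x, r)$ receives $m$ unlabeled samples from $\cD$ and accepts with probability $p(\cD)$. It \emph{$\mu$-densely tests} a set $\cP$ of distributions if the usual two guarantees hold for all $\mu$-dense $\cD$, with $\cP_\eps$ defined by total variation distance. A set of distributions is \emph{$k$-part symmetric} if membership depends only on the masses of the parts of some $k$-part partition.

The next result is Theorem~1.6 of \cite{DT26}. Because the tester promises nothing about other inputs, we make explicit that the inclusions concern $\mu$-dense distributions.

\begin{theorem}
\label{thm:dense}
    Let $0 < \mu \le 1/2$, and suppose that an $m$-sample circuit of size $s$ $\mu$-densely tests $\cP$ with proximity $\eps$. Let $N = \lceil 25\,m^4\mu^{-2m-2} \rceil = (1/\mu)^{O(m)}$. Then there is a $2^N$-part symmetric $\cQ$ of partition complexity at most $Ns$ such that $\cP \subseteq \cQ \subseteq \cP_\eps$ among $\mu$-dense distributions.
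\end{theorem}

\begin{proof}
    Define the restrictions $R_{i,x,r}$ as in Definition~\ref{def:restriction}, without labels, and build the partition from Lemma~\ref{lem:sample} as before. Let $\cQ$ consist of the distributions that give every part the same mass as some $\mu$-dense member of $\cP$. It suffices to show that $\abs{p(\cD) - p(\cD')} < 1/3$ whenever $\cD$ and $\cD'$ are $\mu$-dense and give every part the same mass.

    Let $\phi$ and $\psi$ be their densities. The function $h = \mu(\phi - \psi)$ takes values in $[-1,1]$ and is orthogonal to every $R_j$. Put $w_i(x) = \prod_{j<i}\phi(x_j)\prod_{j>i}\psi(x_j)$. Telescoping the difference $\prod_j \phi(x_j) - \prod_j \psi(x_j)$ gives
    \[
        p(\cD) - p(\cD') = \frac{m}{\mu} \E_{i,x,r}\bigl[w_i(x)\ip{h}{R_{i,x,r}}\bigr].
    \]
    Each $w_i$ has mean $1$ and takes values in $[0, \mu^{1-m}]$, so $\E_x[w_i(x)^2] \le \mu^{1-m}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:sample},
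    \[
        \bigl(p(\cD) - p(\cD')\bigr)^2 \le \frac{m^2}{\mu^{m+1}} \cdot \frac{1}{2\sqrt{N}} \le \frac{1}{10}. \qedhere
    \]
\end{proof}

\end{document}
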